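\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Prop}{\mathtt{Prop}}
\newcommand{\Set}{\mathtt{Set}}
\newcommand{\Type}{\mathtt{Type}}
\newcommand{\nat}{\mathtt{nat}}
\newcommand{\CIC}{\mathrm{CIC}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\cert}{\mathsf{cert}}
\newcommand{\bd}{\mathsf{bd}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\SN}{\mathsf{SN}}
\newcommand{\Ne}{\mathsf{Ne}}
\newcommand{\wf}{\mathcal{WF}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
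\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\up}{{\uparrow}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Strong normalization of CIC inside CIC,\\ with one more universe and no axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the Calculus of Inductive Constructions (CIC) proves the strong normalization and the 1-consistency of each of its universe levels, using one further universe and no axiom. By G\"odel's theorem, the further universe cannot be saved. The calculus has an impredicative sort, cumulative universes, judgmental equality, and inductive families with recursors, including large elimination of equality and accessibility. The proof also covers impredicative $\Set$ without using it. It refines the trace model of Lee and Werner: values carry terms, and inaccessible cardinals give way to size certificates that the type theory can evaluate. It follows finitistically that the 1-consistency of CIC implies its strong normalization, and that impredicative $\Set$ is $\Pi^0_2$-conservative.
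\end{abstract}

\section{Introduction}

\subsection*{Informal motivation}

Lee and Werner \cite{LW} justify a large part of the type theory of Coq by reading types as sets. Their model, like those of \cite{W97,TS}, is built in classical set theory with inaccessible cardinals, and they ask whether these cardinals are needed. The model gives consistency, and it deliberately leaves strong normalization aside.

The most economical foundation for such metatheory would be the type theory itself. G\"odel's theorem forbids a proof for the whole system, but it leaves room for a proof of each universe level at a higher one. This is the aim of \emph{Coq in Coq}, which Barras and Werner \cite{BW} reached for the Calculus of Constructions. For universes and inductive families, Barras's models in Coq \cite{B10,B12} assume a type-theoretic form of Replacement or Collection, and the verified checker of \cite{MC} assumes normalization. Normalization has been proved inside type theory for predicative systems \cite{AOV,ALMPP}, and for impredicative propositions whose proofs do not compute \cite{PT}. To our knowledge, no axiom-free proof covers an impredicative sort together with universes and propositions, such as accessibility, that eliminate into those universes.

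The obstacle is that a proof of $\exists y.\,P(y)$ does not produce $y$. Sets can be represented as trees, but the usual proof that a universe of trees is closed under products has to choose a small tree for each member of a family. Carneiro \cite{Car} has recently shown that CIC with excluded middle proves the consistency of ZF without such choices. The same is not known in the absence of excluded middle, so an argument in ZF cannot simply be imported.

\subsection*{Overview of the work}

Let $\CIC_n$ be the calculus with sorts $\Prop,\Type_0,\dots,\Type_n$. Let $\CIC^+_n$ be its extension in which the impredicative sort also has the strong eliminations of impredicative $\Set$. We prove, for every $n$,
\[
\CIC_{n+1}\ \vdash\ \text{``$\CIC^+_n$ is strongly normalizing and 1-consistent''.}
\]
A system is \emph{1-consistent} if the $\Sigma^0_1$ sentences that it proves are true. Normalization is a $\Pi^0_2$ statement. Hence any model of CIC with standard natural numbers establishes normalization, even a proof-irrelevant one that says nothing about reduction.

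The main idea is that the denotation of a type contains a \emph{certificate}, a well-founded record of how its size was obtained. A small tree that bounds the type can be computed from the certificate, so nothing has to be chosen. The computation uses Carneiro's guarded recursion on accessibility \cite[Section~3]{Car}. He needs excluded middle to find a description of an arbitrary ordinal. Here the descriptions are supplied by the interpretation. Certificates are encoded so that every proposition has the empty one, which accounts for both impredicativity and $\Prop\prec\Type_0$.

The remaining ingredients have earlier sources. The trace encoding is Aczel's \cite{A99}, and we use it as in \cite{LW}. Sets with normalizing realizers are due to Altenkirch \cite{Alt}. The use of the empty set as a default denotation follows Barras \cite{B12}. We let denotations depend on terms, as Werner \cite{W94} and Coquand \cite{Coq} do, because a recursion on a proof unfolds only as far as that proof permits.

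Section~\ref{s:calc} fixes the calculus. Section~\ref{s:model} constructs the universes and the interpretation. Section~\ref{s:sound} proves soundness and derives the main results. Section~\ref{s:concl} states what remains open.

\section{Formal presentation of CIC with judgmental equality}\label{s:calc}

\subsection{Syntax}

Fix $n\ge0$. The sorts are $\Prop\prec\Type_0\prec\dots\prec\Type_n$. We call $\Type_n$ the \emph{top sort}.

\begin{defi}[Terms and declarations]
Terms are given by
\[
t ::= x\mid s\mid \Pi x{:}A.B\mid\lambda x{:}A.t\mid t\,u\mid D(\vec p,\vec\jmath\,)\mid c(\vec p,\vec a,\vec f\,)\mid \elim_D(\vec p;\,\vec\imath z.Q;\,\vec h;\,\vec\jmath;\,e),
\]
where $\vec\imath,z$ are bound in $Q$. A \emph{declaration} of $D$ consists of parameters $\vec p:\vec P$, indices $\vec\imath:\vec I$, a sort $s_D$, and finitely many constructors $c$, each of the shape
\[
\Pi\vec x{:}\vec X.\ F_1\to\dots\to F_m\to D(\vec p,\vec t\,),\qquad F_l=\Pi\vec y{:}\vec Y_l.\,D(\vec p,\vec r_l).
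\]
A \emph{signature} is a list of declarations in which $\vec P,\vec I,\vec X,\vec Y_l,\vec r_l,\vec t$ use only the symbols of earlier declarations. Square brackets denote instantiation, as in $\vec r_l[\vec p,\vec a,\vec y\,]$.
\end{defi}

We abbreviate $(\vec p;\vec\imath z.Q;\vec h)$ by $\Theta$. The list $\vec h$ has one entry $h_c$ for each constructor. Reduction is the closure under all term formers, including annotations, of
\begin{align*}
(\lambda x{:}A.t)\,u&\to t[x\backslash u],\tag{$\beta$}\\
\elim_D(\Theta;\vec\jmath;\,c(\vec q,\vec a,\vec f\,))&\to h_c\,\vec a\,\vec f\,R_1\cdots R_m,\tag{$\iota$}
\end{align*}
where $R_l=\lambda\vec y{:}\vec Y_l[\vec p,\vec a].\ \elim_D(\Theta;\,\vec r_l[\vec p,\vec a,\vec y\,];\,f_l\,\vec y\,)$.

\subsection{Typing rules}

The judgments are $\wf(\Gamma)$, $\Gamma\vdash t:A$ and $\Gamma\vdash t=t':A$. The empty context is well formed, and $\Gamma\vdash A:s$ gives $\wf(\Gamma,x{:}A)$ for a fresh $x$. In a well-formed context, variables have their declared types, $\Prop:\Type_0$, and $\Type_k:\Type_{k+1}$ for $k<n$. The other basic rules are
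\begin{gather*}
\frac{\Gamma\vdash A:s_1\quad\Gamma,x{:}A\vdash B:s_2}{\Gamma\vdash\Pi x{:}A.B:s_3}\,(\Pi)\qquad
\frac{\Gamma\vdash A:s_1\quad\Gamma,x{:}A\vdash B:s_2\quad\Gamma,x{:}A\vdash t:B}{\Gamma\vdash\lambda x{:}A.t:\Pi x{:}A.B}\,(\lambda)\\[1ex]
\frac{\Gamma\vdash t:\Pi x{:}A.B\quad\Gamma\vdash u:A}{\Gamma\vdash t\,u:B[x\backslash u]}\,(app)\qquad
\frac{\Gamma\vdash t:A\quad\Gamma\vdash A=B:s}{\Gamma\vdash t:B}\,(conv)\\[1ex]
\frac{\Gamma\vdash t:\Pi\vec x{:}\vec A.s\quad s\prec s'}{\Gamma\vdash t:\Pi\vec x{:}\vec A.s'}\,(cum)
\end{gather*}
In $(\Pi)$, either $s_2=s_3=\Prop$ or $s_1,s_2\preceq s_3$. In $(cum)$, $s'$ may be the top sort only if $\vec x$ is empty.

Each declaration must be \emph{well formed} over the preceding ones. This means that $\vec p{:}\vec P,\vec\imath{:}\vec I$ is a well-formed context, that each entry of $\vec X$ and $\vec Y_l$ has a sort in its context, and that $\vec t$ and $\vec r_l$ have types $\vec I$ in theirs. If $s_D\ne\Prop$, the entries of $\vec X$ and $\vec Y_l$ must have sort $s_D$.

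We call $D$ \emph{strong} if $s_D\neq\Prop$, or if in every constructor each variable of $\vec x$ either has a type of sort $\Prop$ or is one of the terms $\vec t$. Given $\wf(\Gamma)$ and $\Gamma\vdash\vec p:\vec P$, we have the following rules in $\Gamma$, with the declaration instantiated at $\vec p$.
\begin{description}
\item[$(ind)$] If $\vec\jmath:\vec I$, then $D(\vec p,\vec\jmath\,):s_D$.
\item[$(con)$] If $\vec a,\vec f:\vec X,\vec F$, then $c(\vec p,\vec a,\vec f\,):D(\vec p,\vec t\,[\vec p,\vec a])$.
\item[$(elim)$] Let $\Gamma,\vec\imath{:}\vec I,z{:}D(\vec p,\vec\imath\,)\vdash Q:s$, where $s=\Prop$ unless $D$ is strong. For each constructor $c$, let
\[
h_c:\Pi\vec x{:}\vec X.\,\Pi\vec f{:}\vec F.\ K_1\to\dots\to K_m\to Q[\vec t,c(\vec p,\vec x,\vec f\,)],\qquad K_l=\Pi\vec y{:}\vec Y_l.\,Q[\vec r_l,f_l\,\vec y\,].
\]
If $\vec\jmath:\vec I$ and $e:D(\vec p,\vec\jmath\,)$, then $\elim_D(\Theta;\vec\jmath;e):Q[\vec\jmath,e]$.
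\end{description}

Judgmental equality is reflexive on typed terms, symmetric, transitive, and closed under $(conv)$ and $(cum)$. Each term former has a congruence rule: the premises that type its immediate subterms become equations, with contexts and types taken from the left-hand side. The equation $(\beta)$ holds under the premises of $(\lambda)$ and $\Gamma\vdash u:A$. The equation $(\iota)$ holds under the premises of $(con)$ and $(elim)$, with $\vec q=\vec p$ and $\vec\jmath=\vec t\,[\vec p,\vec a]$.

This defines $\CIC^+_n$. By induction on derivations, the top sort occurs in a derivable judgment only as the whole type. The subsystem $\CIC_n$ counts an inductive proposition as strong only if it also has at most one constructor. The unions over $n$ are $\CIC^+$ and $\CIC$. A system \emph{proves} a proposition if the proposition has a closed inhabitant over some well-formed signature.

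\begin{exa}
Natural numbers, dependent sums and W-types are declared as usual. Equality is a strong proposition, since its constructor has no arguments. So is accessibility, whose constructor has the shape
\[
\Pi x{:}A.\ (\Pi y{:}A.\ R\,y\,x\to\mathtt{Acc}(y))\to\mathtt{Acc}(x).
\]
Both are strong in $\CIC_n$. Booleans declared in $\Prop$ are strong in $\CIC_n^+$ only.
\end{exa}

\begin{rem}
Suppose that $\CIC_n$ is extended by an impredicative sort $\Set$ between $\Prop$ and $\Type_0$, with large elimination for its small inductive types. Renaming $\Set$ to $\Prop$ maps this system into $\CIC^+_n$ and preserves reduction steps. Our results therefore apply to it.
\end{rem}

\subsection{Reduction}

The rules $(\beta)$ and $(\iota)$ form an orthogonal combinatory reduction system, so reduction on raw terms is confluent \cite{KOR}. The proof by parallel reduction is finitary. We write $t\approx t'$ for convertibility and $[t]$ for the conversion class of $t$.

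Let $\SN$ be the set of terms whose reduction sequences have bounded length. \emph{Head contexts} are given by $E::=[\,]\mid E\,u\mid\elim_D(\Theta;\vec\jmath;E)$. A conversion class is \emph{neutral} if it contains a term $E[x]$. Put $\Ne=\{t\in\SN\mid [t]\text{ is neutral}\}$.

We write $E[r]\rhd E[r']$ when $r$ is a redex with contractum $r'$ and the following terms are in $\SN$: for $(\beta)$, the terms $A$ and $u$; for $(\iota)$, all of $\Theta,\vec\jmath,\vec q,\vec a,\vec f$.

\begin{lem}\label{l:red}\leavevmode
\begin{enumerate}[\rm(1)]
\item A neutral class contains no abstraction, no constructor term and no closed term. Convertible constructor terms have the same constructor and convertible arguments.
\item If $t\in\Ne$ and the components of $E$ are in $\SN$, then $E[t]\in\Ne$.
\item If $t\rhd t'$ and $t'\in\SN$, then $t\in\SN$.
\end{enumerate}
\end{lem}
\begin{proof}
Reduction preserves the forms $E[x]$, $\lambda x{:}A.t$ and $c(\dots)$, and it creates no free variable. Confluence gives (1). By (1), every reduction from $E[t]$ stays inside $t$ and the components of $E$, which gives (2).

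For (3), let $t=E[r]$. The components of $E$ are in $\SN$ because $E[r']$ is. So is the body of a $\beta$-redex $r$, since one of its instances is. We use induction on the sum of the bounds of all components of $E$ and $r$. A step from $E[r]$ either gives $E[r']$ or reduces a component. In the second case it gives some $E_1[r_1]$ with $E[r']\to^*E_1[r_1']$, and the induction hypothesis applies. Thus the finitely many immediate reducts of $t$ are in $\SN$.
\end{proof}

\section{Model construction inside the type theory}\label{s:model}

From here through Theorem~\ref{t:main}, we reason in $\CIC_{n+1}$. The logic is the intuitionistic logic of $\Prop$. We assume no excluded middle, choice, description, proof irrelevance or extensionality axiom. The syntax of $\CIC_n^+$ is coded by natural numbers.

\subsection{Background}

For $k\le n$, let $V_k:\Type_{k+1}$ be Aczel's type of trees $\mathsf{sup}(A,f)$, where $A:\Type_k$ and $f:A\to V_k$ \cite{A78}. Bisimilarity is defined by recursion with values in $\Prop$. Membership $x\in\mathsf{sup}(A,f)$ means that $x$ is bisimilar to $f\,a$ for some $a$.

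A \emph{set} is an element of $V_n$, and equality of sets means bisimilarity. A \emph{class} is a predicate that respects equality. An \emph{operation} is a function of the type theory that respects equality. The following standard facts hold without axioms in every $V_k$; see \cite{W97} and \cite[Section~2]{Car}.
\begin{itemize}
\item There are sets $\varnothing$ and $\omega$, and pairing, union and power set are operations. Sets with the same members are equal. Every set is accessible for $\in$, hence for its transitive closure $\in^+$.
\item For a class $P$ and an operation $F$, we can form $\{x\in a\mid P(x)\}$ and $\{F(x)\mid x\in a\}$.
\item In $V_k$, we can form the union of any family indexed by a type of sort $\Type_k$.
\end{itemize}
By impredicativity, monotone maps on classes and on class relations have least fixed points. We never form the image of a set under a mere functional relation. A \emph{function} will mean a set of pairs, and tuples are nested Kuratowski pairs.

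The trace encoding is given by the operations
\[
\app(f,v)=\{z\mid(v,z)\in f\},\qquad \lam(g)=\{(v,z)\mid v\in\mathrm{dom}(g),\ z\in g(v)\}.
\]
They satisfy $\app(\lam(g),v)=g(v)$ on the domain of $g$. Their iterates for functions of several arguments are $\vec\app$ and $\vec\lam$. If all values of $g$ are empty, so is $\lam(g)$.

\subsection{Universes and certificates}

For a class $X$, let $X_0=X\cup\omega$, let $X_{i+1}$ consist of the members and the subsets of $X_i$, and put $\cZ(X)=\bigcup_iX_i$. The class $\cZ(X)$ is monotone in $X$ and closed under ordered pairs. On each $V_k$, $\cZ$ is an operation.

Cumulativity gives a lifting $\up:V_k\to V_n$, defined by $\up\mathsf{sup}(A,f)=\mathsf{sup}(A,\up\circ f)$. It preserves and reflects equality, and the members of $\up b$ are the liftings of the members of $b$. Any subset $a$ of $\up b$ is the lifting of $\{x\in b\mid\up x\in a\}$. It follows that
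\begin{equation}\label{e:lift}
\cZ(\up b)\subseteq\up\cZ(b).
\end{equation}
For $k<n$, the liftings of all elements of $V_k$ form a transitive set $\cV_k=\mathsf{sup}(V_k,\up)$. Put $Z_0=\cZ(\varnothing)$ and $Z_{k+1}=\cV_k$. For $j\le k$, the set $Z_j$ is the lifting of an explicit element of $V_k$. For $j>0$ this holds because its index type $V_{j-1}$ has sort $\Type_k$.

\begin{defi}[Certificates]\label{d:cert}
The relation $z\in\bd(\kappa)$, which assigns a class to every set $\kappa$, is the least one such that
\begin{itemize}
\item $Z_j\subseteq\bd(\kappa)$ for every natural number $j\le n$ in $\kappa$, and
\item $\cZ(\bd(c)\cup\bd(d))\subseteq\bd(\kappa)$ for every triple $(c,x,d)$ in $\kappa$.
\end{itemize}
For $k\le n$, the class $\cC_k$ of \emph{certificates} is the least one that contains
\begin{itemize}
\item $\{j\}$ for every $j\le k$, and
\item $\{(c,x,g(x))\mid x\in\mathrm{dom}(g)\}$ whenever $c\in\cC_k$ and $g$ is a function with $\mathrm{dom}(g)\subseteq\cZ(\bd(c))$ and values in $\cC_k$.
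\end{itemize}
\end{defi}

No natural number is a triple, so the two kinds of members do not interfere. We have $\varnothing\in\cC_0\subseteq\dots\subseteq\cC_n$. If $\bd(\kappa)$ is inhabited, then so is $\kappa$. By induction on $\cC_k$, every certificate satisfies $\kappa\subseteq\bd(\kappa)$. Finally, $\cC_k$ is closed under $\kappa\oplus\kappa'=\{(\kappa,0,\kappa')\}$, and $\bd(\kappa\oplus\kappa')=\cZ(\bd(\kappa)\cup\bd(\kappa'))$.

The next lemma takes the place of the regularity of an inaccessible cardinal. Observe that $g$ in Definition~\ref{d:cert} is an arbitrary function of $V_n$.

\begin{lem}[Smallness]\label{l:small}
If $k<n$ and $\kappa\in\cC_k$, then $\cZ(\bd(\kappa))\subseteq\cV_k$.
\end{lem}
\begin{proof}
We construct a function of the type theory that assigns to every $\kappa:V_n$ an element $b:V_k$ together with a proof of
\begin{equation}\label{e:spec}
\kappa\in\cC_k\ \to\ \bd(\kappa)\subseteq\up b .
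\end{equation}
This suffices, by \eqref{e:lift} and the transitivity of $\cV_k$. We use recursion on the accessibility of $\kappa$ for $\in^+$. This is a large elimination.

Separation and union in $V_n$ give
\[
c=\bigcup\{c'\mid\exists x,d.\ (c',x,d)\in\kappa\},\qquad
d(x)=\bigcup\{d'\mid\exists c'.\ (c',x,d')\in\kappa\}.
\]
For each proof $h$ of $c\in^+\kappa$, the recursive call at $c$ returns some $b_h:V_k$. Write $\cZ(b_h)=\mathsf{sup}(A_h,e_h)$. For each $i:A_h$ and each proof $h'$ of $d(\up e_h\,i)\in^+\kappa$, the recursive call at $d(\up e_h\,i)$ returns some $b_{h,i,h'}$. Propositions have sort $\Type_k$, so the triples $(h,i,h')$ form a type of sort $\Type_k$. Hence we may define, in $V_k$,
\[
b=Z_0\cup\dots\cup Z_k\cup\bigcup_{h,i,h'}\cZ(b_h\cup b_{h,i,h'}),
\]
using the explicit copies of the $Z_j$. No proposition has been decided in forming $b$.

To verify \eqref{e:spec}, let $\kappa\in\cC_k$ and $z\in\bd(\kappa)$. The goal $z\in\up b$ is a proposition, so we may invert both hypotheses. If $\kappa=\{j\}$, then $z\in Z_j\subseteq\up b$.

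Otherwise $\kappa$ is formed from some $c'\in\cC_k$ and $g$, and $z\in\cZ(\bd(c')\cup\bd(g(x)))$ for some $x\in\mathrm{dom}(g)$. Then $c=c'$ and $d(x)=g(x)$, and both sets lie $\in^+$-below $\kappa$. So there is a proof $h$, and $\bd(c)\subseteq\up b_h$. By \eqref{e:lift}, $x\in\cZ(\bd(c))\subseteq\up\cZ(b_h)$, so $x=\up e_h\,i$ for some $i$. There is then a proof $h'$, and $\bd(g(x))\subseteq\up b_{h,i,h'}$. One more use of \eqref{e:lift} gives $z\in\up\cZ(b_h\cup b_{h,i,h'})\subseteq\up b$.
\end{proof}

\subsection{Interpretation of sorts and products}

A \emph{value} is a pair $v=([t],a)$ of a conversion class and a set. We call $|v|=a$ its \emph{body}. Put $\langle\kappa,X\rangle=(\{0\}\times\kappa)\cup(\{1\}\times X)$ and $\cert(M)=\app(M,0)$. In particular, $\langle\varnothing,\varnothing\rangle=\varnothing$.

\begin{defi}[Semantic types]
For any set $M$, we say that $t$ \emph{realizes} $v$ in $M$, and write $t\Vdash_Mv$, if $t\in\SN$, $v=([t],a)$, and
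\[
(t,a)\in\app(M,1)\qquad\text{or}\qquad t\in\Ne\text{ and }a=\varnothing.
\]
The set of values realized in $M$ is $\El(M)$.

The class $\cU_{\Type_k}$ consists of the sets $\langle\kappa,X\rangle$ such that
\begin{enumerate}[(a)]
\item $\kappa\in\cC_k$;
\item $X$ is a set of pairs $(t,a)$ with $t\in\SN$ and $a\subseteq\bd(\kappa)$;
\item if $t\rhd t'$ and $(t',a)\in X$, then $(t,a)\in X$.
\end{enumerate}
The class $\cU_\Prop$ is defined in the same way, with $\kappa=\varnothing$ in place of (a).
\end{defi}

The classes $\cU_s$ increase with $s$, and they all contain $\varnothing$. A variable $x$ realizes $([x],\varnothing)$ in every $M$. If $M\in\cU_s$, then $\El(M)\subseteq\cZ(\bd(\cert M))$, and by Lemma~\ref{l:red} $M$ is \emph{saturated}: $t\rhd t'\Vdash_Mv$ implies $t\Vdash_Mv$. If $M\in\cU_\Prop$, all bodies in $\El(M)$ are empty.

We define
\[
\sem\Prop=\langle\{0\},\SN\times\cU_\Prop\rangle,\qquad
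\sem{\Type_k}=\langle\{k+1\},\SN\times\cU_{\Type_k}\rangle\quad(k<n).
\]
For a set $M$ and a function $B$ on $\El(M)$, let $\mathsf{Pi}(M,B)=\langle\kappa,X\rangle$, where
\[
\kappa=\{(\cert M,\ v,\ \cert B(v))\mid v\in\El(M),\ \cert B(v)\text{ is inhabited}\}.
\]
The set $X$ consists of the pairs $(t,\lam(g))$ such that $g$ is a function on $\El(M)$ and
\[
u\Vdash_Mv\quad\text{implies}\quad t\,u\Vdash_{B(v)}([t\,u],g(v)).
\]
Each $g(v)$ is the body of a member of $\El(B(v))$, so $X$ is obtained by separation.

\begin{lem}\label{l:sorts}\leavevmode
\begin{enumerate}[\rm(1)]
\item If $s$ is not the top sort, then $\cU_s$ is a set, and $\sem s\in\cU_{s'}$ for the next sort $s'$. Moreover, $t\Vdash_{\sem s}([t],M)$ if and only if $t\in\SN$ and $M\in\cU_s$.
\item Let $s_1,s_2,s_3$ be as in rule $(\Pi)$. If $M\in\cU_{s_1}$ and $B$ takes its values in $\cU_{s_2}$, then $\mathsf{Pi}(M,B)\in\cU_{s_3}$.
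\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $M=\langle\kappa,X\rangle\in\cU_s$. From $\kappa\subseteq\bd(\kappa)$ and (b) we get $M\subseteq\cZ(\bd(\kappa))$. Thus $M\subseteq Z_0$ if $s=\Prop$. By Lemma~\ref{l:small}, $M\subseteq Z_{k+1}$ if $s=\Type_k$. So $\cU_s$ is separated from a power set, and $\sem s$ satisfies (b). Condition (c) is Lemma~\ref{l:red}(3). The last assertion uses $\varnothing\in\cU_s$.

(2) If $s_2=\Prop$, no $\cert B(v)$ is inhabited, so $\kappa=\varnothing$. Otherwise $s_3=\Type_k$ and all the certificates involved are in $\cC_k$. Then $\kappa\in\cC_k$, since $\El(M)\subseteq\cZ(\bd(\cert M))$.

Let $(t,\lam(g))\in X$. Then $t\,x\in\SN$ for a variable $x$, so $t\in\SN$. If $(v,z)\in\lam(g)$, then $z\in g(v)\subseteq\bd(\cert B(v))$. Hence $\cert B(v)$ is inhabited, its triple belongs to $\kappa$, and
\[
(v,z)\in\cZ(\bd(\cert M)\cup\bd(\cert B(v)))\subseteq\bd(\kappa).
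\]
This proves (b). For (c), note that $t\rhd t'$ implies $t\,u\rhd t'u$, and that each $B(v)$ is saturated.
\end{proof}

A \emph{valuation} $\gamma$ assigns values to variables. Let $t^\gamma$ be the set of terms convertible to $t\sigma$ for some $\sigma$ that picks, for each free variable $x$ of $t$, a member of the conversion class in $\gamma(x)$. This is a single conversion class. We shall define a set $\sem t_\gamma$, and we put $\val_\gamma(t)=(t^\gamma,\sem t_\gamma)$.

\begin{defi}[Interpretation]\label{d:int}
Sorts are interpreted as above, and the top sort by $\varnothing$. Further,
\begin{align*}
\sem x_\gamma&=|\gamma(x)|,\\
\sem{\Pi x{:}A.B}_\gamma&=\mathsf{Pi}\bigl(\sem A_\gamma,\ v\in\El(\sem A_\gamma)\mapsto\sem B_{\gamma,v}\bigr),\\
\sem{\lambda x{:}A.t}_\gamma&=\lam\bigl(v\in\El(\sem A_\gamma)\mapsto\sem t_{\gamma,v}\bigr),\\
\sem{t\,u}_\gamma&=\app(\sem t_\gamma,\val_\gamma(u)).
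\end{align*}
The clauses for the declared symbols are given in the next two subsections. Order the symbols by listing, for each declaration in turn, $D$, its constructors and $\elim_D$. The definition is by recursion on the number of symbols available, and then on the term.
\end{defi}

Every clause is total and built from operations. Hence $\sem t_\gamma$ is a function of the type theory, and by induction it respects equality in $\gamma$. This is what allows us to form the functions $v\mapsto\sem B_{\gamma,v}$ as sets.

For a telescope $\vec Y$, we say that $\vec u$ realizes $\vec v$ in $\vec Y$ at $\gamma$ if each $u_j$ realizes $v_j$ in $\sem{Y_j}_{\gamma,v_1,\dots,v_{j-1}}$. The realized sequences form the set $\El(\vec Y)_\gamma$.

\begin{lem}\label{l:prod}
A term $f$ realizes $w$ in $\sem{\Pi\vec y{:}\vec Y.T}_\gamma$ if and only if $w=([f],\vec\lam(g))$ for a function $g$ on $\El(\vec Y)_\gamma$ with the following property: whenever $\vec u$ realizes $\vec v$ in $\vec Y$, the term $f\vec u$ realizes $([f\vec u],g(\vec v))$ in $\sem T_{\gamma,\vec v}$. In that case $g(\vec v)=\vec\app(|w|,\vec v)$.
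\end{lem}
\begin{proof}
For no variables there is nothing to prove. For one variable this is the definition of $\mathsf{Pi}$, with two observations. If $f\in\Ne$, the constant function $\varnothing$ has the property, by Lemma~\ref{l:red}(2). Conversely, the property implies $f\in\SN$, as we see by applying $f$ to a variable. The general case follows by induction on the telescope. No choice is needed in the induction, since $g$ is given by the stated formula.
\end{proof}

We write $w\cdot\vec v$ for the value $([f\vec u],g(\vec v))$ of this lemma.

\subsection{Interpretation of inductive types}

Fix a declaration of $D$ and values $\pi$ for its parameters. The terms of the declaration are evaluated at $\pi$. Thus $\vec t(\vec v)$ denotes the values of $\vec t$ at $\pi,\vec v$, and $\vec r_l(\vec v,\vec\eta)$ denotes those of $\vec r_l$ at $\pi,\vec v,\vec\eta$. Put
\[
\con(\vec v,\vec w)=
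\begin{cases}
\varnothing&\text{if }s_D=\Prop,\\
\{(0,\vec v)\}\cup\bigcup_{l=1}^m\{l\}\times|w_l|&\text{otherwise.}
\end{cases}
\]
If $s_D=\Prop$, let $\kappa_D=\varnothing$. Otherwise let $\kappa_D=\kappa_1\oplus(\cdots\oplus(\kappa_q\oplus\varnothing))$. Here the $\kappa_i$ are the certificates of the interpretations at $\pi$ of the types
\begin{equation}\label{e:aux}
\Pi\vec x{:}\vec X.\,\Prop\qquad\text{and}\qquad\Pi\vec x{:}\vec X.\,\Pi\vec y{:}\vec Y_l.\,\Prop,
\end{equation}
for all constructors and all $l$.

For a set $\cD$ of triples, put $\cD_{\vec\xi}=\langle\kappa_D,\{(e,a)\mid(\vec\xi,e,a)\in\cD\}\rangle$. We take $\cD$ to be the least set closed under the following rule, for each constructor $c$. Suppose that
\begin{enumerate}[(i)]
\item $\vec q$ are terms in $\SN$ that belong to the conversion classes of $\pi$;
\item $\vec a$ realizes $\vec v$ in $\vec X$;
\item for each $l$, $w_l=([f_l],\vec\lam(g_l))$ for a function $g_l$ on $\El(\vec Y_l)_{\pi,\vec v}$, and $f_l\vec u$ realizes $([f_l\vec u],g_l(\vec\eta))$ in $\cD_{\vec r_l(\vec v,\vec\eta)}$ whenever $\vec u$ realizes $\vec\eta$ in $\vec Y_l$;
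\item $e\rhd^*c(\vec q,\vec a,\vec f\,)$.
\end{enumerate}
Then $(\vec t(\vec v),\,e,\,\con(\vec v,\vec w))\in\cD$.

To see that $\cD$ exists, let $S$ be the set of all entries of sequences in the sets $\El(\vec X)_\pi$ and $\El(\vec X,\vec Y_l)_\pi$. Since $\cZ(S)$ is closed under pairs, the rule preserves the condition $a\subseteq\cZ(S)$ on third components. The first components range over the set of all $\vec t(\vec v)$, and the second over $\SN$. So $\cD$ is separated from a set. We define, with $\pi=\val_\gamma(\vec p)$,
\[
\sem{D(\vec p,\vec\jmath\,)}_\gamma=\cD_{\val_\gamma(\vec\jmath\,)},\qquad
\sem{c(\vec p,\vec a,\vec f\,)}_\gamma=\con(\val_\gamma(\vec a),\val_\gamma(\vec f\,)).
\]
By Lemma~\ref{l:prod}, condition (iii) now says that $f_l$ realizes $w_l$ in $\sem{F_l}_{\pi,\vec v}$. We write $c(\vec v,\vec w)$ for the value of $c(\vec p,\vec x,\vec f\,)$ at $\pi,\vec v,\vec w$. By (i), this is the value that $e$ realizes in the conclusion of the rule.

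\subsection{Interpretation of recursors}

Fix $\Theta=(\vec p;\vec\imath z.Q;\vec h)$ and $\gamma$, and let $\pi=\val_\gamma(\vec p)$. Write $Q(\vec\xi,v)$ for $\sem Q_{\gamma,\vec\xi,v}$. Let $T$ be the set of triples $(\vec\xi,v,b)$ such that $\vec\xi\in\El(\vec I)_\pi$, $v\in\El(\cD_{\vec\xi})$, and $b$ is the body of a member of $\El(Q(\vec\xi,v))$. Let $G$ be the least subset of $T$ that contains each of the following triples, provided it belongs to $T$.
\begin{enumerate}
\item[(G1)] The triple $(\vec\xi,v,\varnothing)$, if the conversion class of $v$ is neutral.
\item[(G2)] The triple
\[
\bigl(\vec t(\vec v),\ c(\vec v,\vec w),\ \vec\app(\sem{h_c}_\gamma,\vec v,\vec w,\vec o\,)\bigr),\qquad o_l=(\rho_l,\vec\lam(k_l)),
\]
if $\vec v,\vec w\in\El(\vec X,\vec F)_\pi$ and each $k_l$ is a function on $\El(\vec Y_l)_{\pi,\vec v}$ such that $(\vec r_l(\vec v,\vec\eta),\,w_l\cdot\vec\eta,\,k_l(\vec\eta))\in G$ for all $\vec\eta$. Here $\rho_l=R_l^{\gamma,\vec v,\vec w}$, where $R_l$ is the term of rule $(\iota)$ with variables for $\vec a,\vec f$.
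\end{enumerate}
We define
\[
\sem{\elim_D(\Theta;\vec\jmath;e)}_\gamma=\bigcup\{b\mid(\val_\gamma(\vec\jmath\,),\val_\gamma(e),b)\in G\}.
\]

\begin{rem}
The body of a proof is empty, but its value still records its conversion class. Thus $G$ can follow a proof of accessibility through its constructors and stop where the proof becomes neutral. This is why the model works in inconsistent contexts, and why it allows case analysis on Booleans of the impredicative sort.
\end{rem}

\section{Soundness and normalization}\label{s:sound}

\begin{lem}[Substitution]\label{l:subst}
The value $\val_\gamma(t)$ depends only on the values that $\gamma$ assigns to the free variables of $t$. Moreover, $\val_\gamma(t[x\backslash u])=\val_{\gamma,\,x\mapsto\val_\gamma(u)}(t)$.
\end{lem}
\begin{proof}
For conversion classes, this holds because $\approx$ is a congruence that is stable under substitution. For bodies we use induction on $t$. Each clause depends on $t$ and $\gamma$ only through the values of the immediate subterms, at extended valuations under binders, and through the conversion classes $\rho_l$. The latter are covered by the first sentence.
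\end{proof}

We use this lemma tacitly from now on. A pair $(\sigma,\gamma)$ of a substitution and a valuation \emph{realizes} $\Gamma$ if $\sigma(x)$ realizes $\gamma(x)$ in $\sem A_\gamma$ for each $x{:}A$ in $\Gamma$.

We write $\Gamma\models t:A$ if $t\sigma$ realizes $\val_\gamma(t)$ in $\sem A_\gamma$ for all such pairs. When $A$ is the top sort, we require instead that $t\sigma\in\SN$ and $\sem t_\gamma\in\cU_A$. By Lemma~\ref{l:sorts}(1), the condition then has this form for every sort.

In the next two lemmas we assume that $\Gamma\models t:A$ holds for all judgments derivable over the declarations that precede $D$.

\begin{lem}[Inductive types]\label{l:ind}
If $\pi\in\El(\vec P)$, then $\cD_{\vec\xi}\in\cU_{s_D}$ for every $\vec\xi$.
\end{lem}
\begin{proof}
Condition (c) follows from (iv). If $s_D=\Prop$, the certificate and all bodies are empty, and we are done.

Let $s_D=\Type_k$. The types \eqref{e:aux} have sort $\Type_k$ over the preceding declarations, so each $\kappa_i$, and hence $\kappa_D$, is in $\cC_k$. Consider a realized sequence for the telescope of one of these types, and go through its entries from last to first. The certificate $\{0\}$ of $\Prop$ is inhabited. If the certificate $d$ of the part after an entry $v$ is inhabited, then the next certificate contains a triple $(c,v,d)$. It is therefore inhabited, and its bound contains $v$ and includes $\bd(d)$. Thus $S\subseteq\bigcup_i\bd(\kappa_i)$. If $D$ has a constructor, it follows that $\cZ(S)\subseteq\bd(\kappa_D)$, which gives (b). If it has none, $\cD$ is empty.
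\end{proof}

\begin{lem}[Recursors]\label{l:rec}
Suppose that the premises of $(elim)$ for $\vec p$, $Q$ and $\vec h$ hold with $\models$ in place of $\vdash$, and that $(\sigma,\gamma)$ realizes $\Gamma$.
\begin{enumerate}[\rm(1)]
\item For given $\vec\xi$ and $v$, there is at most one $b$ with $(\vec\xi,v,b)\in G$.
\item Let $\vec\jmath$ realize $\vec\xi$ in $\vec I$, and let $e$ realize $v$ in $\cD_{\vec\xi}$. Then there is such a $b$, and $\elim_D(\Theta\sigma;\vec\jmath;e)$ realizes a value with body $b$ in $Q(\vec\xi,v)$.
\end{enumerate}
\end{lem}
\begin{proof}
The hypothesis on $Q$ gives $Q(\vec\xi,v)\in\cU_s$ for all realized $\vec\xi,v$. Taking variables as realizers also gives $Q\sigma\in\SN$. So all components of $\Theta\sigma$ are in $\SN$.

(1) If $s=\Prop$, every $b$ is empty. Otherwise $D$ is strong. We use induction on one triple of $G$ and invert the other. By Lemma~\ref{l:red}(1), either both come from (G1), and we are done, or both come from (G2) with the same constructor and the same conversion classes of arguments.

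In the second case the values $\vec v,\vec w$ agree. If $s_D\ne\Prop$, their bodies can be read off from $\con(\vec v,\vec w)$. If $s_D=\Prop$, each $w_l$ has an empty body. Each $v_j$ then either has an empty body, because its type is in $\cU_\Prop$, or is an entry of $\vec\xi$. The induction hypothesis shows that the functions $k_l$ agree, and so the results agree.

(2) If $e\in\Ne$ and $|v|=\varnothing$, take $b=\varnothing$ and use Lemma~\ref{l:red}(2) and (G1). For the other case we use induction on $\cD$, for all $\vec\jmath$ at once. Suppose that (i)--(iv) hold, so that $\vec\xi=\vec t(\vec v)$ and $v=c(\vec v,\vec w)$.

Let $\vec u$ realize $\vec\eta$ in $\vec Y_l$. By the assumption on the declaration, the terms $\vec r_l[\vec p\sigma,\vec a,\vec u]$ realize $\vec r_l(\vec v,\vec\eta)$ in $\vec I$, and the corresponding instances of the annotations $\vec Y_l$ are in $\SN$. Apply the induction hypothesis, or the neutral case, to $f_l\vec u$. We obtain a set $k_l(\vec\eta)$ with $(\vec r_l(\vec v,\vec\eta),w_l\cdot\vec\eta,k_l(\vec\eta))\in G$ such that
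\[
\elim_D(\Theta\sigma;\ \vec r_l[\vec p\sigma,\vec a,\vec u];\ f_l\vec u)
\]
realizes a value with body $k_l(\vec\eta)$ in $Q(\vec r_l(\vec v,\vec\eta),w_l\cdot\vec\eta)$. By (1), $k_l$ is a function, and it is obtained from $G$ by separation.

Form $R_l$ from $\Theta\sigma,\vec a,\vec f$. Then $R_l\vec u$ reduces by $\rhd^*$ to the displayed term. By saturation and Lemma~\ref{l:prod}, $R_l$ realizes $o_l=(\rho_l,\vec\lam(k_l))$ in the interpretation of $K_l$. The hypothesis on $h_c$ and Lemma~\ref{l:prod} now show that $(h_c\sigma)\,\vec a\,\vec f\,\vec R$ realizes, in $Q(\vec\xi,v)$, a value with body
\begin{equation}\label{e:iota}
b=\vec\app(\sem{h_c}_\gamma,\vec v,\vec w,\vec o\,).
\end{equation}
Thus $(\vec\xi,v,b)$ is in $T$, and by (G2) it is in $G$. Finally,
\[
\elim_D(\Theta\sigma;\vec\jmath;e)\ \rhd^*\ \elim_D(\Theta\sigma;\vec\jmath;c(\vec q,\vec a,\vec f\,))\ \rhd\ (h_c\sigma)\,\vec a\,\vec f\,\vec R,
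\]
and $Q(\vec\xi,v)$ is saturated.
\end{proof}

\begin{thm}[Soundness]\label{t:sound}
The following hold over every well-formed signature of $\CIC^+_n$.
\begin{enumerate}[\rm(1)]
\item If $\Gamma\vdash t:A$, then $\Gamma\models t:A$.
\item If $\Gamma\vdash t=t':A$, then $t\approx t'$, and $\sem t_\gamma=\sem{t'}_\gamma$ whenever $(\sigma,\gamma)$ realizes $\Gamma$.
\end{enumerate}
\end{thm}
\begin{proof}
We use induction on the signature, which makes Lemmas~\ref{l:ind} and~\ref{l:rec} available, and then on the derivation. Fix $(\sigma,\gamma)$ realizing $\Gamma$. The case of a variable holds by definition, and that of a sort by Lemma~\ref{l:sorts}(1).

\medskip\noindent$(\Pi)$ Every $v\in\El(\sem A_\gamma)$ has a realizer $u$, and extending $(\sigma,\gamma)$ by $u,v$ realizes $\Gamma,x{:}A$. So $\sem B_{\gamma,v}\in\cU_{s_2}$, and Lemma~\ref{l:sorts}(2) applies. We have $A\sigma\in\SN$. Taking a fresh variable for $u$ gives $B\sigma\in\SN$. Hence $(\Pi x{:}A.B)\sigma\in\SN$.

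\medskip\noindent$(\lambda)$ Let $u$ realize $v$ in $\sem A_\gamma$. Since $A\sigma,u\in\SN$, we have $(\lambda x{:}A.t)\sigma\,u\rhd t(\sigma,u)$. The latter term realizes $\val_{\gamma,v}(t)$ in the saturated type $\sem B_{\gamma,v}$. We conclude by Lemma~\ref{l:prod}.

\medskip\noindent$(app)$, $(conv)$, $(cum)$ The first case is Lemma~\ref{l:prod}. In the second, $\sem A_\gamma=\sem B_\gamma$. The third follows from Lemma~\ref{l:prod} and $\cU_s\subseteq\cU_{s'}$.

\medskip\noindent$(ind)$, $(con)$, $(elim)$ In the first two cases the instantiated term is in $\SN$, because its arguments are. The case $(ind)$ is then Lemma~\ref{l:ind}. The premises of $(con)$ give (i)--(iii) with $\vec q=\vec p\sigma$, and (iv) holds with no steps. The case $(elim)$ is Lemma~\ref{l:rec}: by part (1) of that lemma, the union defining the interpretation is the set $b$ of part (2).

\medskip We turn to equations. Every rule preserves $t\approx t'$. The equivalence rules, $(conv)$ and $(cum)$ preserve equality of bodies. In a congruence rule, corresponding subterms have equal values. Under a binder this holds for all realized values of the bound variables, and only these are used by the clauses. The conversion classes $\rho_l$ agree as well.

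\medskip\noindent$(\beta)$ The premise $u:A$ gives $v=\val_\gamma(u)\in\El(\sem A_\gamma)$. Therefore
\[
\sem{(\lambda x{:}A.t)\,u}_\gamma=\sem t_{\gamma,v}=\sem{t[x\backslash u]}_\gamma .
\]

\noindent$(\iota)$ Let $\vec v,\vec w$ be the values of $\vec a,\vec f$. As in the case $(con)$, conditions (i)--(iv) hold. By the proof of Lemma~\ref{l:rec}, the left-hand side denotes the set \eqref{e:iota}. The recursor inside $R_l$ has the same $\Theta$, so it is interpreted by the same $G$. Hence $\val_\gamma(R_l)=o_l$, and the right-hand side also denotes \eqref{e:iota}.
\end{proof}

Declare $\nat$, equality on $\nat$, and the existential quantifier over $\nat$ as inductive types, the last two in $\Prop$. A \emph{$\Sigma^0_1$ sentence} has the form $\exists y{:}\nat.\ F\,y=0$, where $F$ is the usual closed term for a primitive recursive function $f$. On a numeral $\bar k$, the term $F\bar k$ reduces to the numeral for $f(k)$.

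\begin{thm}[Normalization and 1-consistency]\label{t:main}
For every $n$, the system $\CIC_{n+1}$ proves, without axioms, that over every well-formed signature
\begin{enumerate}[\rm(1)]
\item every term typable in $\CIC^+_n$, in any context, is strongly normalizing;
\item every $\Sigma^0_1$ sentence provable in $\CIC_n^+$ is true. In particular, $\CIC^+_n$ is consistent.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\sigma$ be the identity and $\gamma(x)=([x],\varnothing)$. This pair realizes every context, so Theorem~\ref{t:sound} gives $t\in\SN$.

(2) Closed terms are not in $\Ne$. So a closed realizer in an inductive type arises from the rule defining $\cD$. By induction on $\cD$, a closed realizer in $\nat$ reduces to a numeral.

By soundness, a closed proof of $\exists y{:}\nat.\ F\,y=0$ reduces to a constructor with closed arguments $u,e$. Here $u$ realizes some $v$ in $\nat$, so $u\approx\bar k$ for some $k$. The term $e$ is a realizer in $\sem{F\,y=0}_{y\mapsto v}$, so it arises from the rule for reflexivity. Hence $F\,y$ and $0$ have the same value. Comparing conversion classes gives $F\bar k\approx0$, and confluence gives $f(k)=0$. Consistency follows, since $\Pi P{:}\Prop.P$ implies every sentence.

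It remains to check the universes used. Apart from $\Prop$, we have quantified only over $\Type_0,\dots,\Type_n$. The types of sets, valuations, classes and interpretation functions are built from $V_n$, $\nat$ and $\Prop$, and they have sort $\Type_{n+1}$. Classes and relations are defined in $\Prop$, and no recursion computes a type of sort $\Type_{n+1}$ that is not already in $\Type_n$. The recursion in Lemma~\ref{l:small} uses accessibility on the fixed type $V_n$, which is strong in $\CIC_{n+1}$.
\end{proof}

We now leave the type theory. If $\CIC_n$ is consistent, G\"odel's second incompleteness theorem shows that it cannot replace $\CIC_{n+1}$ in Theorem~\ref{t:main}. The derivation in $\CIC_{n+1}$ is obtained primitive recursively from $n$, by repeating the declaration of $V_k$ and Lemma~\ref{l:small} for each $k$. This has the following consequences.

\begin{cor}\label{c:main}
Primitive recursive arithmetic proves the following.
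\begin{enumerate}[\rm(1)]
\item If $\CIC$ is 1-consistent, then $\CIC^+$, and hence $\CIC$, is strongly normalizing.
\item $\CIC$ and $\CIC^+$ are equiconsistent.
\item $\CIC$ and $\CIC^+$ prove the same $\Pi^0_2$ sentences.
\end{enumerate}
\end{cor}
\begin{proof}
A given derivation in $\CIC^+$ lies in some $\CIC^+_n$, and $\CIC$ verifies this by computation. If it types a term $t$, then by Theorem~\ref{t:main}(1) $\CIC$ proves the $\Sigma^0_1$ sentence $t\in\SN$. This gives (1). If it proves $\forall x\,\exists y.\ F\,x\,y=0$, then $\CIC$ proves that every numerical instance is provable in $\CIC^+_n$. By Theorem~\ref{t:main}(2), $\CIC$ proves the sentence itself. This gives (3), and (2) is a special case.
\end{proof}

\section{Conclusion}\label{s:concl}

The consistency and the normalization of each level of CIC can be proved one level higher, with no axiom. The closure property usually obtained from an inaccessible cardinal is needed only for the types that the interpretation produces, and those types can carry their own size certificates. The same model treats $\Prop$ and impredicative $\Set$ together. Lee and Werner exclude the latter because of Reynolds's theorem, which does not apply here since our products contain only realized functions.

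We have not determined how CIC without axioms compares with ZFC. This is the absolute form of the question about inaccessible cardinals, and it is akin to the problem of Friedman and \v{S}\v{c}edrov \cite{FS} on intuitionistic set theory with Replacement. Corollary~\ref{c:main} does show that normalization needs no assumption beyond 1-consistency, whatever the strength of the latter turns out to be.

Our calculus has judgmental equality without $\eta$, as in \cite{LW}, and it uses recursors. Guarded fixpoints, mutual and nested declarations, coinductive types and untyped conversion are not treated, and the proof has not been machine-checked. These are among the steps that remain before the normalization assumption of \cite{MC} can be discharged level by level.

\begin{thebibliography}{99}\small
\bibitem{AOV} A.~Abel, J.~\"Ohman and A.~Vezzosi. Decidability of conversion for type theory in type theory. \emph{Proc. ACM Program. Lang.} 2 (POPL), 2018.
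\bibitem{A78} P.~Aczel. The type theoretic interpretation of constructive set theory. In \emph{Logic Colloquium '77}, North-Holland, 1978.
\bibitem{A99} P.~Aczel. On relating type theories and set theories. In \emph{TYPES '98}, LNCS 1657, 1999.
\bibitem{ALMPP} A.~Adjedj, M.~Lennon-Bertrand, K.~Maillard, P.-M.~P\'edrot and L.~Pujet. Martin-L\"of \`a la Coq. In \emph{CPP}, 2024.
\bibitem{Alt} T.~Altenkirch. \emph{Constructions, Inductive Types and Strong Normalization}. PhD thesis, Edinburgh, 1993.
\bibitem{B10} B.~Barras. Sets in Coq, Coq in Sets. \emph{J. Formalized Reasoning} 3(1), 2010.
\bibitem{B12} B.~Barras. \emph{Semantical Investigations in Intuitionistic Set Theory and Type Theories with Inductive Families}. Habilitation manuscript, 2012.
\bibitem{BW} B.~Barras and B.~Werner. Coq in Coq. Manuscript, 1997.
\bibitem{Car} M.~Carneiro. CIC + EM $\vdash$ Con(ZF): the consistency of ZF in type theory with excluded middle and no choice. arXiv:2609.23143, 2026.
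\bibitem{Coq} T.~Coquand. Canonicity and normalization for dependent type theory. \emph{Theoret. Comput. Sci.} 777, 2019.
\bibitem{FS} H.~Friedman and A.~\v{S}\v{c}edrov. The lack of definable witnesses and provably recursive functions in intuitionistic set theories. \emph{Adv. Math.} 57, 1985.
\bibitem{KOR} J.~W.~Klop, V.~van Oostrom and F.~van Raamsdonk. Combinatory reduction systems: introduction and survey. \emph{Theoret. Comput. Sci.} 121, 1993.
\bibitem{LW} G.~Lee and B.~Werner. Proof-irrelevant model of CC with predicative induction and judgmental equality. \emph{Log. Methods Comput. Sci.} 7(4:05), 2011.
\bibitem{PT} L.~Pujet and N.~Tabareau. Impredicative observational equality. \emph{Proc. ACM Program. Lang.} 7 (POPL), 2023.
\bibitem{MC} M.~Sozeau, S.~Boulier, Y.~Forster, N.~Tabareau and T.~Winterhalter. Coq Coq correct! Verification of type checking and erasure for Coq, in Coq. \emph{Proc. ACM Program. Lang.} 4 (POPL), 2020.
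\bibitem{TS} A.~Timany and M.~Sozeau. Consistency of the predicative calculus of cumulative inductive constructions (pCuIC). arXiv:1710.03912, 2017.
\bibitem{W94} B.~Werner. \emph{Une th\'eorie des constructions inductives}. PhD thesis, Universit\'e Paris 7, 1994.
\bibitem{W97} B.~Werner. Sets in types, types in sets. In \emph{TACS '97}, LNCS 1281, 1997.
\end{thebibliography}

\end{document}
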